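\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}

\begin{document}

\title{The Recovery Threshold of Generalized Orthogonal Matching Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
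Generalized orthogonal matching pursuit (gOMP) selects $N$ columns of the sensing matrix per iteration. We study the largest bound on the isometry constant $\delta_{NK+1}$ under which it recovers every $K$-sparse signal within $K$ iterations. We show that $\delta_{NK+1}\le 1/16$ suffices for all $N\ge2$ and all $K$, which proves a conjecture of Xu. We then determine the optimal bound asymptotically as $N\to\infty$, uniformly in $K$. For $K\ge N$ it equals $1-(2^{1/3}+o(1))N^{-2/3}$. The same method shows that, for every $c>1$, orthogonal matching pursuit (OMP) succeeds within $cK$ iterations under an isometry condition that does not depend on $K$.
\end{abstract}

\section{Introduction}

The basic problem of compressive sensing is to reconstruct a $K$-sparse vector $\bx\in\mathbb{R}^n$ from $m<n$ linear measurements $\by=\bPhi\bx$. Guarantees for this problem are commonly stated through the \emph{restricted isometry property} (RIP) \cite{CT}. The isometry constant $\delta_K$ of $\bPhi$ is the least $\delta$ such that
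\begin{equation}
(1-\delta)\|\bv\|_2^2\le\|\bPhi\bv\|_2^2\le(1+\delta)\|\bv\|_2^2
\end{equation}
for all $K$-sparse $\bv$.

Orthogonal matching pursuit (OMP) builds the support of $\bx$ one index at a time. It succeeds in $K$ iterations if $\delta_{K+1}<1/\sqrt{K+1}$, and this is sharp \cite{Mo}. Zhang \cite{Zhang} showed that extra iterations remove the dependence on $K$: under $\delta_{31K}<1/3$, $30K$ iterations suffice. Wang and Shim \cite{WS} lowered the count to $\lceil cK\rceil$ for any $c>4\log2\approx2.8$, under a small enough absolute bound on the isometry constant. The range $1<c\le4\log2$ was left open, except for random signals \cite{LivT}.

The generalized OMP (gOMP) of Wang, Kwon and Shim \cite{WKS}, studied independently by Liu and Temlyakov \cite{LT}, selects $N$ indices per iteration. The main theorem of \cite{WKS} is that gOMP recovers $\bx$ within $K$ iterations if $K>1$ and
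\begin{equation}\label{eq:source}
\delta_{NK}<\frac{\sqrt N}{\sqrt K+3\sqrt N}.
\end{equation}
After several improvements (see \cite{SDC}), Wen \emph{et al.} \cite{Wen} and Chen and Ge \cite{CG} reached the condition
\begin{equation}\label{eq:wen}
\delta_{NK+1}<\sqrt{\frac{N}{N+K}}.
\end{equation}
These proofs show that every iteration selects a correct index. For that purpose \eqref{eq:wen} is sharp, since at equality the first iteration can miss the support \cite{CG}. However, a later iteration may select two correct indices and make up the loss, so the example in \cite{CG} does not settle recovery within $K$ iterations.

Conditions independent of $K$ are known when $N\ge8$. Xu \cite{Xu} proved recovery within $K$ iterations under $\delta_{9K}\le1/10$ and a spark condition, and conjectured that $8$ can be replaced by $2$. Wang \emph{et al.} \cite{WKLS} obtained $\max\{K,\lfloor 8K/N\rfloor\}$ iterations under $\delta_{7K}\le1/8$.

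This paper makes three contributions.
\begin{itemize}
\item We prove Xu's conjecture. For every $N\ge2$, gOMP recovers all $K$-sparse signals within $K$ iterations if $\delta_{NK+1}\le1/16$. We also give explicit bounds that tend to one as $N$ grows (Theorem~\ref{thm:main}).
\item We find the optimal bound asymptotically as $N\to\infty$, with its sharp constant and uniformly in $K$ (Theorem~\ref{thm:sharp}). In the range $K\ge N$ considered in \cite{WKS}, it is $1-(2^{1/3}+o(1))N^{-2/3}$. We also find its order for all $N\ge2$ and $K\ge1$ (Corollary~\ref{cor:sharp}). We do not determine its exact value for fixed $N$.
\item For OMP, we cover the whole range $c>1$, and we show that $4\frac{1+\delta}{1-\delta}K$ iterations suffice for every isometry bound $\delta<1$ (Theorem~\ref{thm:omp}).
\end{itemize}

Section II describes the algorithm and puts a failure into a normal form. Section III proves the sufficient conditions, Section IV determines the optimal bound, and Section V concludes. The longer proofs are in the appendices.

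We use the following notation. The support of $\bx$ is $T$, and an index is \emph{correct} if it lies in $T$. For an index set $S$, $\bx_S$ and $\bPhi_S$ are the corresponding subvector and column submatrix, and $\mathbf{P}_S^\perp$ is the projection onto the orthogonal complement of the range of $\bPhi_S$. A prime on a matrix or vector denotes transposition, $\preceq$ is the semidefinite order, and $\|\cdot\|$ is the Euclidean or operator norm. As in \cite{WKS}, columns need not have unit norm.

\section{gOMP Algorithm}

The algorithm starts from $\Lambda^0=\emptyset$ and $\br^0=\by$. Iteration $k$ forms the correlations $\bg_k=\bPhi'\br^{k-1}$ and selects a set $S_k$ of $N$ indices outside $\Lambda^{k-1}$ with the largest $|g_k(i)|$. Ties are broken arbitrarily, and if fewer than $N$ indices remain, all are selected. It then sets $\Lambda^k=\Lambda^{k-1}\cup S_k$, computes the least squares estimate $\hat\bx^k$ supported on $\Lambda^k$, and updates $\br^k=\by-\bPhi\hat\bx^k$. The case $N=1$ is OMP.

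Assume $n>NK$ and $\delta_{NK+1}<1$. Then $\hat\bx^K=\bx$ if and only if $T\subseteq\Lambda^K$. In that case $\br^k=\mathbf 0$ already implies $\hat\bx^k=\bx$, since both vectors are supported on $\Lambda^K$. We may therefore ignore stopping on a zero residual. We say that gOMP \emph{fails} if $T\not\subseteq\Lambda^K$ for some way of breaking ties, and define the \emph{recovery threshold}
\begin{equation}
\delta^*(N,K)=\inf\{\delta_{NK+1}(\bPhi):\ \text{gOMP fails on some $K$-sparse }\bx\}.
\end{equation}
Thus $\delta_{NK+1}<\delta^*(N,K)$ is the best possible sufficient condition of this form.

Let $0<a<b$. A \emph{complete run} is a run of gOMP on a matrix with $NJ+1$ columns such that
\[
a\bI\preceq\bG:=\bPhi'\bPhi\preceq b\bI
\]
and the single index left after $J$ iterations is correct. That index is selected in iteration $J+1$. In a complete run we write $K=|T|$, number the correct indices $1,\dots,K$ in order of selection, and let $k_l$ be the iteration that selects $l$. The run is \emph{critical} if $J=K$ and
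\begin{equation}\label{eq:critical}
k_l\ge l+1\qquad(1\le l\le K).
\end{equation}
So a critical run wastes its first iteration and never catches up.

\begin{lemma}\label{lem:reduce}
Let $\delta_{NJ+1}\le\delta$ with $0<\delta<1$, and suppose that $|T|\le NJ$ and $T\not\subseteq\Lambda^J$. Then there is a complete run with the same $N$, $J$ and $|T|$, and with $a=1-\delta$, $b=1+\delta$. If $|T|\le J$, there is also a critical run with the same $N,a,b$ and at most $|T|$ correct indices.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:reduce}.
\end{IEEEproof}

The second assertion takes the place of the induction on the remaining support used in \cite{Zhang,Xu}.

\section{RIP based Recovery Condition Analysis}

By Lemma~\ref{lem:reduce}, it suffices to rule out critical runs. For a complete run, put
\[
\kappa=\frac ba,\qquad \eta=\frac{b-a}{2\sqrt{ab}},\qquad U_k=T\setminus\Lambda^{k-1},
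\]
\[
\rho_k=\|\br^{k-1}\|^2,\qquad \Delta_k=\rho_k-\rho_{k+1},\qquad P_k=\|\bx_{S_k}\|^2,\qquad E_k=\|\bx_{U_k}\|^2=\sum_{j\ge k}P_j .
\]
Sums over iterations end at $J+1$, and $\rho_{J+2}=0$, $\bg_{J+2}=\mathbf 0$. Most of the next lemma is standard; see \cite{Zhang,Xu}.

\begin{lemma}\label{lem:basic}
In a complete run, for $1\le k\le J+1$,
\begin{gather}
\rho_k=\sum_{i\in U_k}g_k(i)x_i,\qquad aE_k\le\rho_k,\qquad \|\bg_k\|^2+abE_k\le(a+b)\rho_k,\label{eq:one}\\
b\Delta_k\ge\sum_{i\in S_k}g_k(i)^2+\frac{\kappa}{\kappa-1}\sum_{i\notin\Lambda^k}\big(g_k(i)-g_{k+1}(i)\big)^2.\label{eq:two}
\end{gather}
Moreover, if $0\le W_2\le W_3\le\cdots$, then
\begin{equation}\label{eq:abel}
a\sum_{k\ge2}W_kP_k\le\sum_{k\ge2}W_k\Delta_k=W_2\rho_2+\sum_{k\ge3}(W_k-W_{k-1})\rho_k .
\end{equation}
\end{lemma}
\begin{IEEEproof}
We have $\br^{k-1}=\bPhi\bv$ with $\bv=\bx-\hat\bx^{k-1}$. The vector $\bv$ agrees with $\bx$ outside $\Lambda^{k-1}$, and $\bg_k=\bG\bv$ vanishes on $\Lambda^{k-1}$. Hence \eqref{eq:one} follows from $\rho_k=\bv'\bG\bv$, $\|\bv\|^2\ge E_k$ and $(\bG-a\bI)(b\bI-\bG)\succeq0$.

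Next let $\bd=\hat\bx^k-\hat\bx^{k-1}$ and $\bh=\bG\bd=\bg_k-\bg_{k+1}$. Then $\Delta_k=\bh'\bG^{-1}\bh$, and $\bh$ agrees with $\bg_k$ on $S_k$. The matrix $\mathbf C=b\bG^{-1}-\bI$ satisfies $0\preceq\mathbf C\preceq(\kappa-1)\bI$, and $\mathbf C\bh=b\bd-\bh$ equals $-\bh$ outside $\Lambda^k$. Therefore
\[
\sum_{i\notin\Lambda^k}h_i^2\le\|\mathbf C\bh\|^2\le(\kappa-1)\bh'\mathbf C\bh=(\kappa-1)(b\Delta_k-\|\bh\|^2),
\]
which gives \eqref{eq:two}. Summation by parts and $aE_k\le\rho_k$ give \eqref{eq:abel}.
\end{IEEEproof}

Let $\lambda_k=\min_{i\in S_k}|g_k(i)|$ for $k\le J$, and let $\lambda_{J+1}=0$. The selection rule and \eqref{eq:two} give, for all $k$,
\begin{equation}\label{eq:lambda}
|g_k(i)|\le\lambda_k\quad(i\notin S_k),\qquad N\lambda_k^2\le b\Delta_k .
\end{equation}

\subsection{The Initial Iteration}

An iteration can be wasted only if the signal is spread over many entries.

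\begin{lemma}\label{lem:first}
In a critical run, $N\le b\|\bx\|_1^2/(4\rho_2)$.
\end{lemma}
\begin{IEEEproof}
Since $S_1\cap T=\emptyset$, we have $\rho_1\le\lambda_1\|\bx\|_1$, and $\rho_2\ge a\|\bx\|^2>0$. By \eqref{eq:lambda},
$\rho_2\le\lambda_1\|\bx\|_1-N\lambda_1^2/b\le b\|\bx\|_1^2/(4N)$.
\end{IEEEproof}

\subsection{Non-initial Iterations}

We treat the later iterations together, in two ways. The first is effective when $\kappa$ is close to one. Define
\[
\nu_k=\max_{i\in U_k}|g_k(i)|,\qquad \mu_k=\min_{j\le k}\nu_j\qquad(1\le k\le J+1).
\]
These numbers are positive by \eqref{eq:one}.

\begin{lemma}\label{lem:level}
Let $s\in\{1,2\}$ and $q\ge0$ satisfy $q+s>1$ and $\eta q<\sqrt{s(2q+s)}$. In a complete run,
\begin{equation}\label{eq:level}
b\sum_{k\ge1}\frac{\Delta_k}{\mu_k^{s}}\le C_{s,q}\sum_{l=1}^K\mu_{k_l}^{2-s},
\qquad\text{where}\quad
C_{s,q}=\kappa\Big(\frac{q+s}{q+s-1}\Big)^2\Big(1-\frac{\eta q}{\sqrt{s(2q+s)}}\Big)^{-2}.
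\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:level}.
\end{IEEEproof}

The second is effective when $N$ is large. It shows that the signal in a critical run is concentrated on about $\sqrt\kappa$ entries.

\begin{lemma}\label{lem:tail}
Let $R=4\sqrt\kappa$ and $\theta=\sqrt{1/4+16\kappa/N}$. In a critical run with $\theta<1$, for every integer $j\ge0$,
\begin{equation}\label{eq:tail}
\Big(\sum_{l>j}|x_l|\Big)^2\le\frac{R(R-1)}{j+R-1}\cdot\frac{\rho_2}{a(1-\theta)} .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:tail}.
\end{IEEEproof}

\subsection{Overall Sufficient Condition}

\begin{theorem}[Sufficient condition of gOMP]\label{thm:main}
Let $K\ge1$, let $\delta_{NK+1}\le\delta$ with $0<\delta<1$, and put $\kappa=(1+\delta)/(1-\delta)$. Then gOMP recovers every $K$-sparse signal within $K$ iterations in each of the following cases:
\begin{enumerate}
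\item $N\ge2$ and $\delta\le1/16$;
\item $N\ge3$ and $\delta\le1/10$;
\item $N\ge6$ and $\delta\le1/7$;
\item $N\ge2\kappa^{3/2}+32\kappa$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
In the first three cases, increase $\delta$ to the stated value. If gOMP fails, Lemma~\ref{lem:reduce} provides a critical run, whose number of correct indices we again call $K$.

\emph{Cases 1--3.} Take any $\Theta>0$ with
\begin{equation}\label{eq:Theta}
\Theta\le\frac N2,\qquad \Theta\le\Big(\frac1{N-1}+\frac{\kappa-1}{\kappa}\Big)^{-1}.
\end{equation}
Let $2\le k\le K$, let $i\in U_{k+1}$ attain $\nu_{k+1}$, and put $h=|g_k(i)-g_{k+1}(i)|$. Then $\nu_{k+1}\le\lambda_k+h$. The largest selected correlation is at least $\nu_k$ and the others are at least $\lambda_k$. Hence \eqref{eq:two} and the Cauchy--Schwarz inequality give
\[
b\Delta_k\ge\nu_k^2+(N-1)\lambda_k^2+\frac{\kappa}{\kappa-1}h^2\ge\mu_k^2+\Theta\mu_{k+1}^2 .
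\]
With $\mu_{K+2}=0$, the outer inequality also holds for $k=K+1$. Since $\mu_{k+1}^2/\mu_k\ge2\mu_{k+1}-\mu_k$, we obtain
\[
b\Delta_k/\mu_k\ge(1-\Theta)\mu_k+2\Theta\mu_{k+1}\qquad(2\le k\le K+1).
\]
The first iteration selects no correct index, so $\lambda_1\ge\mu_1$ and $b\Delta_1/\mu_1\ge N\mu_1\ge2\Theta\mu_2$. Summing and using \eqref{eq:critical},
\[
b\sum_{k\ge1}\frac{\Delta_k}{\mu_k}\ge(1+\Theta)\sum_{k=2}^{K+1}\mu_k\ge(1+\Theta)\sum_{l=1}^K\mu_{k_l}.
\]
Lemma~\ref{lem:level} now forces $1+\Theta\le C_{1,q}$. The following choices satisfy \eqref{eq:Theta} and contradict this inequality.
\[
\begin{array}{c|c|c|c|c|c|c}
N&\delta&\kappa&\eta^{-2}&q&C_{1,q}&1+\Theta\\ \hline
\ge2&1/16&17/15&255&12&<1.85&36/19>1.89\\
\ge3&1/10&11/9&99&7&<2.39&37/15>2.46\\
\ge6&1/7&4/3&48&5&<3.14&29/9>3.22
\end{array}
\]

\emph{Case 4.} We have $\theta<1/2+16\kappa/N$, so $N(1-\theta)>N/2-16\kappa\ge\kappa^{3/2}$. In particular $\theta<1$. Lemma~\ref{lem:first} and Lemma~\ref{lem:tail} with $j=0$ give $N\le\kappa^{3/2}/(1-\theta)$, a contradiction.
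\end{IEEEproof}

\begin{remark}[Comparison with previous work]
For fixed $N$, the bounds \eqref{eq:source} and \eqref{eq:wen} tend to zero as $K$ grows, while those of Theorem~\ref{thm:main} do not depend on $K$. Case 1 with $N=2$ is the conjecture of \cite{Xu}. Case 2 reduces the $N=8$ of \cite{Xu} to $N=3$, with the same constant $1/10$ and with order $3K+1$ in place of $9K$. For large $N$, the orders $9K$ and $7K$ in \cite{Xu,WKLS} are smaller than $NK+1$, so those hypotheses and ours are not nested.
\end{remark}

\begin{remark}[$\delta_{NK}$ based recovery condition]\label{rem:order}
For $p\ge2$ we have $\delta_{p+1}\le\frac{p+1}{p-1}\delta_p$. To see this, let $\mathbf E=\bPhi_S'\bPhi_S-\bI$ with $|S|=p+1$, let $\bv$ be a unit vector, and let $\bv_i$ be $\bv$ with its $i$-th entry set to zero. Then
\[
\sum_i\bv_i'\mathbf E\bv_i=(p-1)\bv'\mathbf E\bv+\sum_iE_{ii}v_i^2,\qquad \sum_i\|\bv_i\|^2=p,
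\]
so $(p-1)|\bv'\mathbf E\bv|\le(p+1)\delta_p$. Hence Theorem~\ref{thm:main} also holds under $\delta_{NK}\le\frac{NK-1}{NK+1}\delta$, which has the same order as \eqref{eq:source}.
\end{remark}

\begin{remark}[Measurement size]
By \cite{BDDW} and Case 1, $m=O(K\log(n/K))$ Gaussian measurements suffice, with high probability, for gOMP with $N=2$ to recover all $K$-sparse signals in $K$ iterations. Conditions \eqref{eq:source} and \eqref{eq:wen} lead to $m=O(K^2\log(n/K))$.
\end{remark}

\subsection{Sufficient Condition of OMP}

\begin{theorem}\label{thm:omp}
Let $0<\delta<1$, $\kappa=(1+\delta)/(1-\delta)$ and $\eta=\delta/\sqrt{1-\delta^2}$. Let $q\ge0$ satisfy $\eta q<2\sqrt{q+1}$, and let $c\ge C_{2,q}$. If $\delta_{\lfloor cK\rfloor+1}\le\delta$, then OMP recovers every $K$-sparse signal within $\lfloor cK\rfloor$ iterations. In particular, one may take $c=4\kappa$ for every $\delta$, and $c=1+O(\delta^{2/3})$ as $\delta\to0$.
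\end{theorem}
\begin{IEEEproof}
Put $J=\lfloor cK\rfloor\ge K$. If $T\not\subseteq\Lambda^J$, Lemma~\ref{lem:reduce} gives a complete run with $N=1$ and $J+1$ iterations. By \eqref{eq:two}, each of them has $b\Delta_k\ge\mu_k^2$. Lemma~\ref{lem:level} with $s=2$ gives $J+1\le cK$, a contradiction. The two special cases are $q=0$ and $q=\delta^{-2/3}$.
\end{IEEEproof}

\begin{remark}[Comparison with previous work]
With $q=4$, $2.8K$ iterations suffice for $\delta=1/6$, whereas \cite{WS} needs $\delta=2\cdot10^{-5}$. With $q=2$, $5.62K$ iterations suffice for $\delta=1/3$, compared with $15.4K$ in \cite{WS} and $30K$ in \cite{Zhang}. As $\delta\to1$, the counts in those papers are of order $K\kappa\log\kappa$, and Theorem~\ref{thm:omp} removes the logarithm. By \cite{Mo}, no condition independent of $K$ allows $c=1$.
\end{remark}

\section{Optimal Recovery Condition}

Case 4 of Theorem~\ref{thm:main} allows $\kappa$ of order $N^{2/3}$. We now show that this order is optimal, and we find the constant. Define
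\begin{equation}
w(\tau)=\begin{cases}\sqrt\tau,&0<\tau\le1,\\ 2-e^{(1-\tau)/2},&\tau\ge1,\end{cases}
\qquad\qquad F(M,K)=M^3\,w(K/M)^2 .
\end{equation}
The function $w$ is increasing. Also $w(\tau)^2/\tau$ is nonincreasing, because $(1+\tau)e^{(1-\tau)/2}\le2$. Hence $F$ increases with $K$, and
\begin{equation}\label{eq:scale}
F(cM,K)\ge c^2F(M,K)\qquad(c\ge1).
\end{equation}
Moreover, $F(M,K)$ lies between $\min\{M^2K,M^3\}$ and four times this number. Let $M(N,K)$ be the unique solution of $F(M,K)=N$.

\begin{theorem}[Recovery threshold of gOMP]\label{thm:sharp}
As $N\to\infty$, uniformly in $K\ge1$,
\begin{equation}
1-\delta^*(N,K)=\frac{1+o(1)}{2M(N,K)^2}.
\end{equation}
\end{theorem}

The proof rests on two matching lemmas. The first sharpens Case 4, and the second constructs a failure.

\begin{lemma}\label{lem:upper}
For every $\epsilon>0$, every critical run with sufficiently large $\kappa$ (depending only on $\epsilon$) satisfies $N\le(1+\epsilon)F(\sqrt\kappa/2,K)$.
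\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:upper}.
\end{IEEEproof}

\begin{lemma}\label{lem:lower}
Let $0<\epsilon<1$, and let $M$ be a sufficiently large integer (depending only on $\epsilon$). If $K\ge1$ and $M^{3/2}\le N\le(1-\epsilon)F(M,K)$, then gOMP fails on a $K$-sparse signal for some matrix whose Gram matrix has condition number at most $4M^2(1+O(M^{-1/3}))$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:lower}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:sharp}]
Write $M_0=M(N,K)$. Since $M_0\ge(N/4)^{1/3}$, it tends to infinity uniformly in $K$. Fix a small $\epsilon>0$ and let $N$ be large.

Choose $\delta$ so that $\kappa=(1+\delta)/(1-\delta)=4(1-\epsilon)^2M_0^2$. If gOMP failed with $\delta_{NK+1}\le\delta$, then Lemmas~\ref{lem:reduce} and \ref{lem:upper} and \eqref{eq:scale} would give
\[
N\le(1+\epsilon)F((1-\epsilon)M_0,K)\le(1+\epsilon)(1-\epsilon)^2N<N .
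\]
Hence $\delta^*\ge\delta$.

Conversely, let $M=\lceil(1+\epsilon)M_0\rceil$. Then $N\ge M_0^2\ge M^{3/2}$, and $N\le(1+\epsilon)^{-2}F(M,K)\le(1-\epsilon)F(M,K)$. Lemma~\ref{lem:lower} gives a failure with condition number $\kappa\le4(1+2\epsilon)^2M_0^2$. Multiplying $\bPhi$ by a scalar does not change the selections, and a suitable multiple has $\delta_{NK+1}\le(\kappa-1)/(\kappa+1)$.

In both directions $1-\delta=2/(\kappa+1)$. Letting $\epsilon\to0$ completes the proof.
\end{IEEEproof}

\begin{corollary}\label{cor:sharp}
The threshold has the following behavior.
\begin{enumerate}
\item If $N\to\infty$ and $K/N^{1/3}\to\infty$, then $1-\delta^*(N,K)\sim2^{1/3}N^{-2/3}$.
\item If $N\to\infty$ and $K\le N^{1/3}$, then $1-\delta^*(N,K)\sim K/(2N)$.
\item For all $N\ge2$ and $K\ge1$, the ratio $\delta^*/(1-\delta^*)$ lies between two positive absolute constant multiples of $\max\{N/K,N^{2/3}\}$.
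\end{enumerate}
\end{corollary}
\begin{IEEEproof}
In the first case $M(N,K)\sim(N/4)^{1/3}$, and in the second $M(N,K)^2=N/K$. In general $M(N,K)^2$ is within constant factors of $\max\{N/K,N^{2/3}\}$, which proves the third assertion for large $N$.

For each of the finitely many remaining $N$, we have $\delta^*\ge1/16$ by Theorem~\ref{thm:main}. It remains to bound $\delta^*$ away from one, uniformly in $K$. Take a positive definite Gram matrix of size $N+1$ with first column $(1,2,\dots,2)'$. Then gOMP fails for $K=1$ on the signal $(1,0,\dots,0)'$. Step 0 of Appendix~\ref{app:lower} extends this failure to every $K$ with the same condition number.
\end{IEEEproof}

\begin{remark}[Comments on \eqref{eq:source} and \eqref{eq:wen}]
By the second assertion, \eqref{eq:wen} is asymptotically optimal when $K\le N^{1/3}$. For larger $K$ the threshold levels off, while \eqref{eq:wen} continues to decrease. By Remark~\ref{rem:order}, the first assertion also holds when the threshold is defined with $\delta_{NK}$. Thus for $K\ge N$, the best possible right-hand side in \eqref{eq:source} is $1-(2^{1/3}+o(1))N^{-2/3}$.
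\end{remark}

\section{Conclusion}

Two indices per iteration are enough for gOMP to finish in $K$ iterations under an absolute isometry bound. For large $N$, the best bound is set by two competing requirements on a failure. Wasting an iteration requires a signal spread over about $N/\kappa$ entries, while never making up the loss requires a signal concentrated on about $\sqrt\kappa$ entries. The exact value of $\delta^*(N,K)$ for fixed $N\ge2$ remains open, and we do not expect the constant $1/16$ to be optimal. We have not considered noisy measurements.

\appendices

\section{Proof of Lemma~\ref{lem:reduce}}\label{app:reduce}

The set $\Lambda^J$ contains at least $NJ+1-|T|\ge1$ incorrect indices. List them in order of selection. Let $\Omega_0$ consist of $T$ and the first $NJ+1-|T|$ of them, and let iteration $j\le J$ select the last of these. Then $|\Omega_0|=NJ+1$, so the Gram matrix of $\bPhi_{\Omega_0}$ has its spectrum in $[1-\delta,1+\delta]$.

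The iterations before $j$ select only from $\Omega_0$, so they are valid iterations for $\bPhi_{\Omega_0}$. The members of $\Omega_0$ selected in iteration $j$ number at most $N$, and their correlations are at least as large as those of the other unselected members. So gOMP on $\bPhi_{\Omega_0}$ may also select them in iteration $j$. Continue this run in any valid way. After $J$ iterations exactly one index is left, and it is correct. This is a complete run.

Now let $K=|T|\le J$. Then $T\not\subseteq\Lambda^K$ and $\delta_{NK+1}\le\delta$, so there is a complete run with $J=K$. In that run, let $p\le K$ be the largest integer with $|T\cap\Lambda^p|\ge p$. Since $|T\cap\Lambda^K|=K-1$, we have $p<K$. By maximality, $|T\cap\Lambda^{p+j}|\le p+j-1$ for $1\le j\le K-p$, and so $|T\cap\Lambda^p|=p$.

Replace the matrix by $\mathbf P^\perp_{\Lambda^p}\bPhi_{\Omega_0\setminus\Lambda^p}$ and the signal by its restriction to $\Omega_0\setminus\Lambda^p$. The residuals and correlations from iteration $p+1$ on are unchanged. The inverse of the new Gram matrix is a principal submatrix of the old inverse, so the spectral bounds persist. The new run has $N(K-p)+1$ columns and $K-p$ correct indices. For $1\le j\le K-p$, its first $j$ iterations select at most $j-1$ correct indices. It is therefore critical.\hfill$\blacksquare$

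\section{Proof of Lemma~\ref{lem:level}}\label{app:level}

For $t\ge\mu_{J+1}$, let $k(t)$ be the first $k$ with $\nu_k\le t$. Then $k(t)\le k$ if and only if $t\ge\mu_k$. With $t_l=\mu_{k_l}$, it follows that $l\in U_{k(t)}$ if and only if $t\ge t_l$.

Consider functions on $\{(l,t):1\le l\le K,\ t\ge t_l\}$ with the inner product
\[
\langle f_1,f_2\rangle=\sum_{l=1}^K\int_{t_l}^\infty f_1(l,t)f_2(l,t)\,s\,t^{-s-1}dt .
\]
Define
\[
g(l,t)=g_{k(t)}(l),\qquad x(l,t)=x_l,\qquad f(l,t)=x_l(t_l/t)^q .
\]
By the definition of $k(t)$, $|g(l,t)|\le t$. Put $X^2=\|x\|^2=\sum_lx_l^2t_l^{-s}$. By \eqref{eq:one},
\[
Z:=\langle g,x\rangle=\int_{\mu_{J+1}}^\infty\rho_{k(t)}\,s\,t^{-s-1}dt=\sum_{k\ge1}\frac{\Delta_k}{\mu_k^s}.
\]
Integrating the two inequalities in \eqref{eq:one} gives $aX^2\le Z$ and
\[
\|g\|^2\le(a+b)Z-abX^2\le\frac{(a+b)^2}{4ab}\,\frac{Z^2}{X^2}=(1+\eta^2)\frac{Z^2}{X^2}.
\]
So the component of $g$ orthogonal to $x$ has norm at most $\eta Z/X$.

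Direct integration gives $\langle f,x\rangle=\frac{s}{q+s}X^2$ and $\|f\|^2=\frac{s}{2q+s}X^2$. So the component of $f$ orthogonal to $x$ has norm $\frac{q}{q+s}\sqrt{\frac{s}{2q+s}}\,X$. Consequently
\[
\langle g,f\rangle\ge\frac{sZ}{q+s}\Big(1-\frac{\eta q}{\sqrt{s(2q+s)}}\Big).
\]
On the other hand, $|g(l,t)|\le t$ and the Cauchy--Schwarz inequality give
\[
\langle g,f\rangle\le\frac{s}{q+s-1}\sum_l|x_l|\,t_l^{1-s}\le\frac{s}{q+s-1}\Big(\frac Za\sum_lt_l^{2-s}\Big)^{1/2}.
\]
Comparing the two bounds yields \eqref{eq:level}.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}

Let $L_k=\|\bx_{U_k}\|_1$ and $\xi_i=\max\{|g_k(i)|-\lambda_k,0\}$. The vector $\bm\xi$ is supported on $S_k$, so $\rho_k\le\lambda_kL_k+\|\bm\xi\|\sqrt{P_k}$ by \eqref{eq:one}. Also $N\lambda_k^2+\|\bm\xi\|^2\le b\Delta_k$ by \eqref{eq:two}. Hence
\begin{equation}\label{eq:step}
\rho_k^2\le b\Delta_k\,(P_k+L_k^2/N).
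\end{equation}

For $k\ge2$ put $W_k=(k+R-2)(k+R-3)$, and let $Z=\sum_{k\ge2}W_k\Delta_k$. Since $R\ge4$, we have $\sqrt{W_k}\ge k$. For $k\ge3$ we also have $W_k\ge R^2$ and $W_k-W_{k-1}\le2\sqrt{W_k}$. Put $z_l=\sqrt{W_{k_l}}\,|x_l|$. By \eqref{eq:abel}, $\sum_lz_l^2\le Z/a$, and therefore $\sum_{k\ge3}P_k\le Z/(aR^2)$. Next, by \eqref{eq:critical},
\[
\sum_{k\ge3}L_k^2\le\sum_{l,j}|x_lx_j|\min\{k_l,k_j\}\le\sum_{l,j}\frac{z_lz_j}{\max\{k_l,k_j\}}\le\sum_{l,j}\frac{z_lz_j}{\max\{l,j\}}\le\frac{4Z}a .
\]
The last step is Hardy's inequality. It follows from the Schur test, since $\sum_jj^{-1/2}/\max\{l,j\}\le4l^{-1/2}$.

Combining these bounds with \eqref{eq:abel}, \eqref{eq:step} and the Cauchy--Schwarz inequality,
\[
Z-W_2\rho_2\le2\sum_{k\ge3}\sqrt{W_k}\,\rho_k\le2\sqrt{bZ}\,\Big(\frac{Z}{aR^2}+\frac{4Z}{aN}\Big)^{1/2}=\theta Z .
\]
Thus $Z\le R(R-1)\rho_2/(1-\theta)$. Finally, $W_{k_l}\ge W_{l+1}$ and $\sum_{l>j}1/W_{l+1}\le1/(j+R-1)$. So
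\[
\Big(\sum_{l>j}|x_l|\Big)^2\le\frac{1}{j+R-1}\sum_lz_l^2\le\frac{Z}{a(j+R-1)},
\]
which gives \eqref{eq:tail}.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:upper}}\label{app:upper}

Put $M=\sqrt\kappa/2$ and $L=\|\bx\|_1$. Rescale $\bPhi$ and $\bx$ so that $a=1$, $b=4M^2$ and $\rho_2=1$. Lemma~\ref{lem:first} then reads
\begin{equation}\label{eq:NL}
N\le M^2L^2 .
\end{equation}
If $K\le M$, then $L^2\le KE_2\le K$, so $N\le F(M,K)$. If $K>M$ and $N\le M^3$, the same conclusion holds because $w(K/M)\ge1$. We may thus assume $K>M$ and $N>M^3$.

For large $M$ we then have $\theta\le3/4$ in Lemma~\ref{lem:tail}. Fix $Q\ge1$. With absolute implied constants, \eqref{eq:tail} gives
\begin{equation}\label{eq:rough}
L=O(\sqrt M),\qquad\sum_{l>QM}|x_l|=O(\sqrt{M/Q}).
\end{equation}
Below, $O_Q$ denotes a constant depending only on $Q$.

\emph{Step 1: Weights.} Let $\tau=\min\{K/M,Q\}$ and $u=e^{(1-\tau)/2}$. For $\sigma\ge0$, write $\bar\sigma=\min\{\sigma,\tau-1\}$ and define
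\[
V(\sigma)=e^{\bar\sigma/2},\qquad \alpha(\sigma)=\tfrac12\big(e^{\bar\sigma/2}-ue^{\bar\sigma}\big),\qquad H=V+2\alpha .
\]
The function $\alpha$ is nonnegative, is Lipschitz with constant $O_Q(1)$, and vanishes for $\sigma\ge\tau-1$. Both $V$ and $V+\alpha$ are nondecreasing. Furthermore,
\[
\frac{dH}{d\sigma}=2\alpha,\qquad H(0)=w(\tau),\qquad\int_0^\tau\frac{d\sigma}{V(\sigma)}=w(\tau).
\]
For $k\ge2$, a subscript $k$ denotes the value at $\sigma=(k-2)/M$. All sums over $k$ below start at $2$ unless stated otherwise.

\emph{Step 2: An alternating test.} Put $c_k=\sqrt{\alpha_k}$ and $c_1=0$. Define
\[
\bv=\sum_k(-1)^kc_k(\br^{k-1}-\br^k),
\]
and let $\bz$ be supported on $T$ with $z_l=(-1)^{k_l}c_{k_l}x_l$. The residual increments are orthogonal, so $\|\bv\|^2=\sum_k\alpha_k\Delta_k$. Also $\|\bz\|^2=\sum_k\alpha_kP_k$. Hence
\begin{equation}\label{eq:altup}
\langle\bv,\bPhi\bz\rangle\le2M\|\bv\|\|\bz\|\le M\sum_k\alpha_k(\Delta_k+P_k).
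\end{equation}

For a lower bound, note that $\bPhi'\bv=\sum_k(-1)^k(c_k+c_{k-1})\bg_k$, a sum with $O_Q(M)$ nonzero terms. By \eqref{eq:one} and \eqref{eq:lambda},
\[
\langle\bg_k,\bz\rangle=(-1)^kc_k\rho_k+O_Q(\lambda_kL).
\]
Since $\sum_k\lambda_k^2\le b\rho_2/N\le4/M$, the sum of $\lambda_k$ over those terms is $O_Q(1)$. Moreover $\rho_k\le1$, and $c_kc_{k-1}\ge\min\{\alpha_k,\alpha_{k-1}\}\ge\alpha_k-O_Q(1/M)$ for $k\ge3$. Together with \eqref{eq:rough}, this gives
\[
\langle\bv,\bPhi\bz\rangle\ge2\sum_k\alpha_k\rho_k-O_Q(\sqrt M).
\]
Comparing with \eqref{eq:altup},
\begin{equation}\label{eq:alt}
\sum_k\alpha_k(\Delta_k+P_k)\ge\frac2M\sum_k\alpha_k\rho_k-O_Q(M^{-1/2}).
\end{equation}

\emph{Step 3: The $\ell_1$ norm.} Apply \eqref{eq:abel} with the weights $V_k+\alpha_k$. This gives
\[
\sum_kV_kP_k\le\sum_kH_k\Delta_k-\sum_k\alpha_k(\Delta_k+P_k).
\]
The differences $H_k-H_{k-1}$ equal $2\alpha_k/M+O_Q(M^{-2})$, and only $O_Q(M)$ of them are nonzero. Hence
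\[
\sum_kH_k\Delta_k=H(0)+\sum_{k\ge3}(H_k-H_{k-1})\rho_k\le w(\tau)+\frac2M\sum_k\alpha_k\rho_k+O_Q(1/M).
\]
By \eqref{eq:alt}, $\sum_kV_kP_k\le w(\tau)+O_Q(M^{-1/2})$. Since $V_{k_l}\ge V_{l+1}$,
\[
\Big(\sum_{l\le\tau M}|x_l|\Big)^2\le\sum_{l\le\tau M}\frac1{V_{l+1}}\;\sum_kV_kP_k\le\big(Mw(\tau)+1\big)\big(w(\tau)+O_Q(M^{-1/2})\big).
\]
The remaining entries are controlled by \eqref{eq:rough}. Therefore
\[
L\le\sqrt M\,\big(w(K/M)+O_Q(M^{-1/2})+O(Q^{-1/2})\big).
\]
Recall that $w(K/M)\ge1$. Choosing first $Q$ and then $M$ large, the lemma follows from \eqref{eq:NL}.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:lower}}\label{app:lower}

We prescribe the estimates and correlations of a failing run, and then find a Gram matrix that produces them. The chain structure is inspired by Nesterov's lower bound for first-order methods \cite{Nes}. The matrix $\bA$ below is the inverse of a weighted Ces\`aro matrix (cf.\ \cite{BHS}), and Step 3 is an explicit case of norm-preserving extension (cf.\ \cite{DKW}). No result from these works is needed.

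\emph{Step 0: Increasing $K$.} Suppose that gOMP fails for sparsity $K$ on a matrix with $a\bI\preceq\bG\preceq b\bI$, where $a<b$. Append $N$ columns orthogonal to the old ones, with Gram matrix $a\bI+\frac{b-a}N\mathbf 1\mathbf 1'$, and give one of them a very large coefficient. The first iteration selects exactly the new columns, and the old run follows. So gOMP fails for sparsity $K+1$ with the same $a$ and $b$.

Since $F(M,M^2)=(4-o(1))M^3$ and $F(M,K)\le4M^3$, we may therefore assume $K\le M^2$, after replacing $\epsilon$ by $\epsilon/2$.

\emph{Step 1: The signal.} Let $u_k=\min\{M,K-k+1\}$ and $E_1=1$. For $1\le k\le K$ define
\[
x_k=\sqrt{E_k/u_k},\qquad E_{k+1}=E_k-x_k^2,\qquad\gamma_k=u_kx_k ,
\]
and put $\gamma_{K+1}=0$. Then $E_{K+1}=0$ and $\|\bx\|=1$. If $K\le M$, all $x_k$ equal $K^{-1/2}$. Otherwise
\[
x_k=M^{-1/2}(1-1/M)^{\min\{k-1,\,K-M\}/2}.
\]
In both cases $x_k$ is positive and nonincreasing. Summing the geometric series shows that $L=\|\bx\|_1$ satisfies $M^2L^2=(1+O(1/M))F(M,K)$. Hence, for large $M$,
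\begin{equation}\label{eq:room}
N<M^2L^2 .
\end{equation}

Let $\bA$ be the $K\times K$ lower bidiagonal matrix with $A_{kk}=u_k$ and $A_{k+1,k}=-\sqrt{(u_k-1)u_{k+1}}$. With $\be_k$ denoting the coordinate vectors,
\begin{equation}\label{eq:A}
x_k\bA\be_k=\gamma_k\be_k-\gamma_{k+1}\be_{k+1},\qquad\bA'\bx=\bx,\qquad\|\bA\|\le2M,\qquad\bA+\bA'\succeq\bI .
\end{equation}
The second identity uses $\gamma_kx_k=E_k$. The last inequality follows by summing
\[
2\sqrt{(u_k-1)u_{k+1}}\,|v_kv_{k+1}|\le(u_k-1)v_k^2+u_{k+1}v_{k+1}^2 .
\]

Put $\zeta=M^{-1/3}$ and $\bB=(1+\zeta)(\bI+\zeta\bA')^{-1}$. Then $\bB$ is upper triangular, $\bB\bx=\bx$, and $\|\bB\|\le2$. By \eqref{eq:A},
\[
\|(\bI-\bA')\bv\|\le\|\bA'\bv\|\le\zeta^{-1}\|(\bI+\zeta\bA')\bv\|
\]
for all $\bv$. Since $\bI-\bA'\bB=(\bI-\bA')(\bI+\zeta\bA')^{-1}$, we get the first of the bounds
\begin{equation}\label{eq:B}
\|\bI-\bA'\bB\|\le M^{1/3},\qquad\bB'\bB\preceq(1+\zeta)^2(\bI+\zeta^2\bA'\bA)^{-1}.
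\end{equation}
The second follows by inverting $(\bI+\zeta\bA')(\bI+\zeta\bA)\succeq\bI+\zeta^2\bA'\bA$.

Finally, put $\bp=(2/L)\mathbf 1-\gamma_1\be_1$. Then $\bp'\bx=1$. Since $L\ge1/x_1=\sqrt{u_1}$ and $K\le M^2$, we have $\|\bp\|\le3\sqrt M$.

\emph{Step 2: The increments.} We use $N(K+1)$ indices, divided into groups $0,\dots,K$ of size $N$. Group $0$ consists of incorrect indices. For $k\ge1$, group $k$ consists of the correct index $k$ and $N-1$ incorrect indices. Let $\mathbf f_k$ be the normalized indicator vector of the incorrect indices in group $k$.

Choose $2M^{2/3}\ge\omega_1>\dots>\omega_K\ge M^{2/3}$, and put $\mathbf W=\operatorname{diag}(2M,\omega_1,\dots,\omega_K)$. We define two matrices with columns numbered $0,\dots,K$. Their columns lie in the span of the orthonormal vectors $\be_1,\dots,\be_K,\mathbf f_0,\dots,\mathbf f_K$, and in these coordinates
\[
\bH=\begin{pmatrix}\bH_1\\ \mathbf W\end{pmatrix},\qquad
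\bD=\begin{pmatrix}\bD_1\\ \bD_2\end{pmatrix},\qquad
\bH_1=(\,\bp\ \ \bA\,),\qquad\bD_1=(\,\mathbf 0\ \ \bB\,),
\]
\[
\bD_2=\mathbf W^{-1}(\bI-\bH_1'\bD_1)=\mathbf W^{-1}\begin{pmatrix}1&-\bp'\bB\\ \mathbf 0&\bI-\bA'\bB\end{pmatrix}.
\]
By construction $\bH'\bD=\bI$. By triangularity, column $\bd_j$ of $\bD$ is supported on groups $0,\dots,j$. Let $\bm\sigma=(\sigma_0,\dots,\sigma_K)'=(1,x_1,\dots,x_K)'$. Then $\bD_1\bm\sigma=\bx$ and $\bH_1'\bx=\bm\sigma$, so $\bD_2\bm\sigma=\mathbf 0$. Thus $\bD\bm\sigma$ is the signal $\bx$, extended by zeros.

By \eqref{eq:B} and the bound on $\bp$, $\|\bD_2\|=O(M^{-1/3})$. Hence, up to an error of norm $O(M^{-1/3})$, the matrix $\bH'\bH/(4M^2)+\bD'\bD$ is block diagonal with blocks $1$ and $\bA'\bA/(4M^2)+\bB'\bB$. By \eqref{eq:B}, the norm of the second block is at most
\[
\max_{0\le t\le4M^2}\Big(\frac t{4M^2}+\frac{(1+\zeta)^2}{1+\zeta^2t}\Big)=1+O(M^{-1/3}),
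\]
since a convex function attains its maximum at an endpoint. So there is a number $\beta>1$ with $\beta=1+O(M^{-1/3})$ and
\[
\bH'\bH/(4M^2)+\bD'\bD\prec\beta\bI .
\]
With $a=1/\beta$ and $b=4M^2\beta$, this implies
\begin{equation}\label{eq:interp}
a\bD'\bD\prec\bI,\qquad\bH'\bH+ab\,\bD'\bD\preceq(a+b)\bI .
\end{equation}

\emph{Step 3: The Gram matrix.} Regard $\bH$ and $\bD$ as matrices with $N(K+1)$ rows, and define
\[
\bG=a\bI+(\bH-a\bD)(\bI-a\bD'\bD)^{-1}(\bH-a\bD)' .
\]
Since $(\bH-a\bD)'\bD=\bI-a\bD'\bD$, we have $\bG\bD=\bH$. By \eqref{eq:interp} and $\bH'\bD=\bI$,
\[
(\bH-a\bD)'(\bH-a\bD)\preceq(b-a)(\bI-a\bD'\bD).
\]
Hence $a\bI\preceq\bG\preceq b\bI$, where $b/a=4M^2(1+O(M^{-1/3}))$. Take $\bPhi=\bG^{1/2}$.

\emph{Step 4: The run.} For $0\le k\le K$, let $\bz_k=\sum_{j<k}\sigma_j\bd_j$. This vector is supported on groups $0,\dots,k-1$. From $\bG\bD=\bH$ and \eqref{eq:A},
\[
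\bG(\bx-\bz_k)=\begin{cases}
\dfrac2L\displaystyle\sum_{j\ge1}\be_j+2M\mathbf f_0+\sum_{j\ge1}\omega_jx_j\mathbf f_j,&k=0,\\[3mm]
\gamma_k\be_k+\displaystyle\sum_{j\ge k}\omega_jx_j\mathbf f_j,&k\ge1 .
\end{cases}
\]
This vector vanishes on groups $0,\dots,k-1$. So if exactly those groups have been selected, then $\bz_k$ is the least squares estimate and the displayed vector is $\bg_{k+1}$.

For $k=0$, the entries in group $0$ equal $2M/\sqrt N$. They exceed $2/L$ by \eqref{eq:room}. For large $M$ they also exceed all other entries, which are at most $2M^{2/3}/\sqrt{N-1}$.

For $k\ge1$, the entries in later groups are $0$ or $\omega_jx_j/\sqrt{N-1}$ with $j>k$. They are smaller than $\omega_kx_k/\sqrt{N-1}$. They are also smaller than $\gamma_k\ge x_k$, because $N\ge M^{3/2}$ gives $\sqrt{N-1}>2M^{2/3}$ for large $M$.

By induction, iteration $k+1$ selects exactly group $k$, however ties are broken. After $K$ iterations the correct index $K$ has not been selected, so gOMP fails.\hfill$\blacksquare$

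\end{document}
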